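\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{obs}{Observation}
\newtheorem{ass}{Assumption}
\newtheorem{res}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Un}{\mathsf{U}}

\begin{document}

\title{An Ornstein theorem for unknown sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ornstein's theorem, and its finitary version due to Keane and Smorodinsky, convert an independent source into any other of the same entropy without losing information. The conversion is tailored to the law of the source. Harvey, Holroyd, Peres and Romik asked whether one finitary map can serve two different sources. We construct a single finitary map that is an isomorphism onto a given Bernoulli shift from every mixing Markov chain of the same entropy, once the alphabet and a bound on the order are fixed. The inverse is measurable and depends on the source. It cannot be made finitary, even for two independent sources with the same support, and the bound on the order cannot be dropped.
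\end{abstract}

\newpage

\section{Introduction}

Turning one source of randomness into another is a basic task in probability, information theory and ergodic theory. For stationary sources, the classical answer is given by entropy. \citet{ornstein70} proved that two Bernoulli shifts, that is, two i.i.d.\ sources, are isomorphic if their entropies agree. \citet{ks79a} proved that the isomorphism can be \emph{finitary}: each output letter is determined with certainty by finitely many input letters. Both constructions use the exact law of the input.

Simpler tasks can be done without knowing that law. \citet{vn51} obtained fair bits from a coin of unknown bias, using the fact that a head and a tail are equally likely to come in either order. \citet{hhpr07} gave a stationary version of this idea. They built one finitary map that produces a prescribed Bernoulli shift $B(q)$ from every fully supported Bernoulli shift $B(p)$ on a given alphabet whose entropy is larger by a fixed margin. Such a map discards information. Their Open Problem (i) asks whether this is avoidable: if $B(p)$, $B(p')$ and $B(q)$ have equal entropy, can one finitary map be a finitary isomorphism onto $B(q)$ from both sources?\footnote{As they remark, the question is trivial if the map need not be finitary, because the law of large numbers identifies the source. A finitary map must commit to each output letter while the source is still in doubt.}

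In this paper we settle the question. A finitary isomorphism is usually required to have a finitary inverse. Under that convention a short argument shows that the answer is negative, except when each source uses a letter that the other does not (Result \ref{res:inverse}).

Our main finding is that the requirement on the inverse is the only obstacle. There is a single finitary map that is an isomorphism onto $B(q)$ from \emph{all} Bernoulli shifts on a given alphabet with the entropy of $q$. The same map can be made to serve all mixing Markov chains of that entropy up to any given order, with no condition on their supports (Result \ref{res:main}). An encoder who knows only the entropy can therefore produce an output with exactly the prescribed law, and a decoder who knows the source can recover the entire input. To our knowledge this was not known even for two Bernoulli sources with the same support.

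Section \ref{sec:design} sets up the randomized codes from which the map is built, and Section \ref{sec:theory} shows how to improve them. The two results are proved in Section \ref{sec:results} and discussed in Section \ref{sec:disc}. Section \ref{sec:lit} reviews earlier work and Section \ref{sec:concl} concludes. The Appendix contains routine estimates for Markov chains and the proof that the order must be bounded.

\section{Code Design} \label{sec:design}

Let $A$ and $B$ be finite alphabets. Let $q$ be a strictly positive probability vector on $B$ with entropy $h>0$, and put $\nu=q^{\Z}$. Logarithms are natural, $[N]=\{1,\dots,N\}$, and intervals of positions are intervals of integers.

We use the definition of \citet{hhpr07}. A \emph{finitary map} is a map $\varphi:\Omega\to B^{\Z}$, defined on a shift-invariant Borel set $\Omega\subseteq A^{\Z}$, that commutes with the shift and is continuous on $\Omega$. Continuity means that each $x\in\Omega$ has a window $[-n,n]$ such that $\varphi(x')_0=\varphi(x)_0$ for every $x'\in\Omega$ that agrees with $x$ there. The map is a \emph{homomorphism} from a stationary law $\mu$ to $\nu$ if $\mu(\Omega)=1$ and $\varphi(x)$ has law $\nu$ when $x$ has law $\mu$. It is an \emph{isomorphism} if, in addition, some measurable $\psi$ satisfies $\psi(\varphi(x))=x$ for $\mu$-almost every $x$. It has a \emph{finitary inverse} for $\mu$ if $\psi$ can be taken to be a finitary map whose domain has full $\nu$-measure.

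Our sources are the stationary mixing Markov chains with values in $A$, order at most $r\ge1$, and entropy $h$. We first recode them. Put $\Pi=(|A|^r)!$, take the block $x_{[i-\Pi,i]}$ as the state at position $i$, and let $F$ be the set of blocks whose first and last letters differ. The recoding is continuous and injective and commutes with the shift. Write $S=A^{\Pi+1}$ and $s=|S|$. Every recoded source satisfies the following condition.

\begin{ass} \label{ass:source}
The source is a stationary, irreducible, aperiodic first-order Markov chain on a subset of $S$, with entropy $h$. It visits $F$, and its transition graph has a cycle that avoids $F$.
\end{ass}

Indeed, a source that never visits $F$ is periodic and has entropy zero. Also, a simple cycle in the transition graph on $r$-blocks has length at most $|A|^r$. This length divides $\Pi$, so the cycle avoids $F$ after recoding.

It therefore suffices to treat the set $\cP$ of all chains satisfying Assumption \ref{ass:source}, and until Result \ref{res:main} is proved $x$ denotes a sequence of states. We write $P$ both for a chain and for its transition matrix. Let $K_k$ consist of the chains in $\cP$ whose nonzero transition probabilities are all at least $1/k$. These sets increase to $\cP$, and $K$ always denotes one of them.

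A \emph{parsing} marks some positions as \emph{cuts}. In the initial parsing, $i$ is a cut if $x_i\in F$. The \emph{$t$-thinning} of a parsing keeps a cut $i$ if there is no cut in $[i-t,i-1]$. All our parsings arise from the initial one by finitely many thinnings. By induction, each has two properties. First, for some fixed $R$, whether $i$ is a cut depends only on $x_{[i-R,i]}$. Second, given that $i$ is a cut, the later cuts are determined by $x_{[i,\infty)}$.

A \emph{word} of the initial parsing is a path $w=(w_0,\dots,w_n)$, $n\ge1$, that lies in $F$ at its two ends and nowhere else. Its length is $|w|=n$. Paths are concatenated by identifying the last state of one with the first state of the next. A word of the $t$-thinning is a concatenation of old words in which the last, and only the last, has length greater than $t$. If $i<j$ are consecutive cuts of $x$, then $x_{[i,j]}$ is a word, and we say that it \emph{occupies} the positions $(i,j]$.

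A word, or a string of consecutive words, \emph{occurs} under $P$ if it appears in this way with positive probability. This depends only on the transition graph of $P$, and there are finitely many such graphs. By Assumption \ref{ass:source}, arbitrarily long words occur in the initial parsing. By induction and ergodicity, the same is true of every parsing, and almost surely there are infinitely many cuts in both directions.

The \emph{type} of a path consists of its initial state and the number of transitions of each kind. It determines the length, the final state, and the \emph{weight} $\prod_iP(w_{i-1},w_i)$ under every $P$. There are at most $s(n+1)^{s^2}$ types of length $n$. A \emph{class} is the set of all words of one type.

A \emph{scheme} is a parsing together with a law $\kappa_w$ on $B^{|w|}$ for each word $w$, subject to two conditions.
\begin{itemize}
\item[(S1)] For each class $T$ of words of length $n$, the average of $\kappa_w$ over $w\in T$ is the product law $q^n$.
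\item[(S2)] Under each $P\in\cP$, arbitrarily long words $w$ occur for which $\kappa_w$ is not a point mass.
\end{itemize}
A scheme is a randomized code. Given $x$, each word $w$ independently draws its output from $\kappa_w$ and writes it on the positions it occupies. We denote the output by $y$, and the joint law of $(x,y)$ under the source $P$ by $\lambda_P$. The initial scheme uses the initial parsing and $\kappa_w=q^{|w|}$.

A scheme $\kappa'$ \emph{refines} $\kappa$ if its parsing is a thinning of that of $\kappa$ and, for every new word $W=w^1\cdots w^j$, the support of $\kappa'_W$ lies in that of $\kappa_{w^1}\times\dots\times\kappa_{w^j}$. A position is \emph{settled} for $x$ if it is occupied by a word $w$ and $\kappa_w$ allows only one output letter there. No refinement can change that letter.

\section{Theory} \label{sec:theory}

Every scheme has exactly the right output law, whatever the source.

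\begin{obs} \label{obs:exact}
For every scheme and every $P\in\cP$, the output $y$ has law $\nu$ under $\lambda_P$.
\end{obs}

\noindent Proof: Let $j$ be the first cut after a fixed position. This is a stopping time. Given $x$ up to $j$, the probability of any finite string of next words is the product of their weights. Hence, given also their types, the words after $j$ are independent and uniform in their classes. By (S1), the output after $j$ is i.i.d.\ with law $q$, independently of $j$. Now let the fixed position tend to $-\infty$. \hfill{$\square$}

\medskip

For $n\ge1$, an \emph{$n$-stretch} is a concatenation of words that has length at least $n$, but length less than $n$ once its last word is removed. A \emph{cell} is the set of all $n$-stretches of one type, for one $n$. A cell is a disjoint union of products of classes. So if its members have length $L$, a uniformly chosen member produces an output with law $q^L$. Given $\eta\in(0,h)$, we call such a cell $C$ \emph{regular} if
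\[
e^{(h-\eta)L}\le|C|\le e^{(h+\eta)L}.
\]
A quantity is \emph{exponentially small} in $\ell$ if it is at most $c^{-1}e^{-c\ell}$, where $c>0$ depends neither on $\ell$ nor on $P\in K$. The following estimates are proved in Appendix \ref{app:estimates}.

\begin{obs} \label{obs:rare}
Fix a parsing, a set $K$, and $\eta$.

(a) For each finite string of words there is $c>0$ with the following property. Under every $P\in K$ for which the string occurs, a given interval of $\ell$ positions contains at least $c\ell$ disjoint copies of it, except with probability exponentially small in $\ell$. In particular, the probability that the interval contains no cut is exponentially small.

(b) Given $x$ up to a cut, the probability that the $n$-stretch following this cut lies in an irregular cell is exponentially small in $n$.
\end{obs}

Next we show that a small independent seed makes a coupling nearly deterministic, without changing its marginals or enlarging its support.

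\begin{obs} \label{obs:seed}
Let $(X,Y)$ take finitely many values, let $\mathcal X_0$ and $\mathcal Y_0$ be sets of values of $X$ and $Y$, and suppose that $\Pr(X=x)\le\alpha$ for $x\in\mathcal X_0$. Let $f_1,\dots,f_d$ be real functions of $(X,Y)$, and let $Z$ be uniform on $[N]$ and independent of $X$. Then there are laws $\rho(x,z)$, each supported within the support of $Y$ given $X=x$, with the following properties. If $Y'$ is drawn from $\rho(X,Z)$, then $Y'$ has the law of $Y$ and $\E f_i(X,Y')=\E f_i(X,Y)$ for all $i$. The probability that $\rho(X,Z)$ is not a point mass is at most
\[
\Pr(X\notin\mathcal X_0)+\Pr(Y\notin\mathcal Y_0)+\frac{1+\alpha(|\mathcal Y_0|+d)}{N}.
\]
\end{obs}

\noindent Proof: For each $x\in\mathcal X_0$, declare $\lfloor N\Pr(Y\in\mathcal Y_0\mid X=x)\rfloor$ of the pairs $(x,z)$ \emph{active}, and give them the law of $Y$ conditional on $X=x$ and $Y\in\mathcal Y_0$. For every $x$, give the remaining pairs the common law that makes the average over $z$ equal to the law of $Y$ given $X=x$. This assignment satisfies the support condition and all the required equalities. The probability that $(X,Z)$ is inactive is at most $\Pr(X\notin\mathcal X_0)+\Pr(Y\notin\mathcal Y_0)+1/N$.

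Now vary the laws at the active pairs. Keep them supported on allowed values in $\mathcal Y_0$, and keep the $|\mathcal Y_0|$ probabilities $\Pr(Y'=y)$ and the $d$ expectations fixed. If there are $J$ active pairs, the feasible assignments form a nonempty polytope defined by nonnegativity and $J+|\mathcal Y_0|+d$ linear equations. A vertex has at most that many nonzero coordinates, and each active pair uses at least one. So at a vertex at most $|\mathcal Y_0|+d$ active pairs fail to carry a point mass. Each has probability at most $\alpha/N$. \hfill{$\square$}

\medskip

We apply Observation \ref{obs:seed} in both directions, once with a seed taken from the input and once with a seed taken from the output. Each time we pass to a $t$-thinning. In the next two proofs, ``word'' and ``cut'' refer to the old parsing, and ``new word'' and ``new cut'' to the thinning.

Let $\E^0$ denote expectation given a new cut at the origin, and let $W$ be the new word that follows. Given its class, $W$ is uniform on that class. If some positions are marked in each new word, Kac's formula gives their \emph{density}:
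\begin{equation} \label{eq:kac}
\Pr(\text{the origin is marked})=\frac{\E^0[\text{number of marked positions in }W]}{\E^0|W|}.
\end{equation}
Here $t<\E^0|W|<\infty$. Both proofs choose an integer $D\ge8$, then $\eta$, then an integer $\ell$, and finally $t\ge D\ell$. The symbol $o(1)$ refers to $\ell\to\infty$ and is uniform in $P\in K$ and in $t$.

\begin{obs} \label{obs:settle}
Given a scheme, a set $K$, an integer $a\ge0$ and $\varepsilon>0$, there is a refinement such that the following holds for every $P\in K$. The origin is settled with probability at least $1-\varepsilon$, and the law of $(x,y)_{[-a,a]}$ differs from its law under the old scheme by at most $\varepsilon$ in total variation.
\end{obs}

\noindent Proof: There are four steps.

Step 1: The seed. Let a new word occupy $(0,n]$. Its \emph{frames} are the intervals $(m,m+D\ell]\subseteq(0,n]$ with $m$ a multiple of $D\ell$. For a frame, let $u$ be the first cut at or after $m$, and $v$ the first cut at or after $m+(D-3)\ell$. Suppose that
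\begin{equation} \label{eq:uv}
u<m+\ell\quad\text{and}\quad v<m+(D-2)\ell.
\end{equation}
Then $x_{[u,v]}$ is an $(m+(D-3)\ell-u)$-stretch, which we call the \emph{main stretch}. Its length $L$ lies between $(D-4)\ell$ and $D\ell$.

Divide the path after $v$ into \emph{loops} at those cuts where the state equals $x_v$. Pair the first loop with the second, the third with the fourth, and so on. A pair is \emph{informative} if it ends at or before $m+D\ell$ and its two loops have different lengths. Its \emph{bit} records whether the shorter loop comes first.

For each transition graph and each state that occurs at a cut, choose two loops $\xi,\xi'$ at that state that occur and have different lengths. This is possible because arbitrarily long words occur. The string $\xi\xi'\xi$ then occurs as well. If the state is $x_v$, each copy of this string in $(m+(D-2)\ell,m+D\ell]$ contains an informative pair. By Observation \ref{obs:rare}(a), there is $c_1>0$, independent of $\eta$, such that \eqref{eq:uv} holds and there are at least $J=\lfloor c_1\ell\rfloor$ informative pairs, except with exponentially small probability.

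Choose $\eta$ with $2\eta D<c_1\log2$. Call the frame \emph{usable} if \eqref{eq:uv} holds, there are at least $J$ informative pairs, and the cell of the main stretch is regular. Its \emph{seed} $Z$ consists of the first $J$ bits. Usability makes sense for any interval $(m,m+D\ell]$ of the stationary input. By Observation \ref{obs:rare}, a fixed interval is unusable with exponentially small probability.

Step 2: The new scheme. For each regular cell $C$ that can contain a main stretch, apply Observation \ref{obs:seed} with $X$ uniform on $C$, with $Y$ its output under the old scheme, and with
\[
N=2^J,\quad\mathcal X_0=C,\quad\alpha=e^{-(h-\eta)L},\quad\mathcal Y_0=\{y:q^L(y)\ge e^{-(h+\eta)L}\}.
\]
Let the functions $f_i$ count the appearances in $(u,v]$ of each of the $d=(s|B|)^{2a+1}$ patterns of $2a+1$ consecutive input--output pairs. By the law of large numbers for $q$, the probability that the resulting $\rho_C(X,Z)$ is not a point mass is at most
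\[
o(1)+2^{-J}\left(1+e^{2\eta D\ell}+d\right)=o(1).
\]
The new scheme draws the output on the main stretch of each usable frame from $\rho_C(x_{[u,v]},Z)$, and the output on every other word $w$ from $\kappa_w$, all independently. The support condition holds by construction. The last word of a new word is longer than $t\ge D\ell$, so it is not in a main stretch and keeps its old output law. This gives (S2).

Step 3: Exactness. Consider three reversible moves on a new word:
\begin{itemize}
\item replace the main stretch of a usable frame by another member of its cell;
\item exchange the two loops in one of the first $J$ informative pairs of a usable frame;
\item replace a word outside these main stretches by another word of its class.
\end{itemize}
Each move gives a new word of the same type, since the first two involve only words of length at most $D\ell\le t$. The first two moves alter cuts only strictly inside one frame, and the third alters none. No move changes which frames are usable, or the values of $u$, $v$ and $C$ and the locations of the informative pairs in a usable frame.

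The moves thus partition each new class into orbits. Under the uniform law on an orbit, the main stretches and the seeds are all independent and uniform. Given them, the other words are independent and uniform in their classes. By Observation \ref{obs:seed}, the outputs on the main stretches are independent with laws $q^L$. Given these outputs, the main stretches and the seeds, the old (S1) makes the remaining output i.i.d.\ with law $q$. The output therefore has law $q^n$ on each orbit, which proves (S1).

Step 4: The estimates. By \eqref{eq:kac}, the origin lies in no frame with probability at most $D\ell/t$. A union bound over the $D\ell$ intervals that contain it shows that it lies in an unusable frame with probability $o(1)$. At most a fraction $4/D$ of a usable frame lies outside its main stretch. Given the orbit, that stretch is entirely settled with probability $1-o(1)$. So the origin is unsettled with probability at most $4/D+o(1)+D\ell/t$.

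Finally, split the law of $(x,y)_{[-a,a]}$ into three parts, according to whether $[-a,a]$ lies inside the main stretch of a usable frame, avoids all such stretches, or does neither. The first part is the same under both schemes, by \eqref{eq:kac} and the choice of the $f_i$. The second is the same because the output law given $x$ is unchanged there. The third has mass at most $4a/(D\ell)$. Taking $D$, then $\ell$, then $t$ large proves both claims. \hfill{$\square$}

\medskip

The reverse direction is harder. A decoder sees neither the cuts nor the types, and (S1) makes the output independent of both. We therefore let the output choose the places where decoding takes place, and we let a hash of the output choose the nearby cuts and types.

\begin{obs} \label{obs:decode}
Given a scheme, a set $K$ and $\varepsilon>0$, there are a refinement and an integer $a$ such that the following holds. For every $P\in K$ there is a function $g_P:B^{[-a,a]}\to S$ with $g_P(y_{[-a,a]})=x_0$ with probability at least $1-\varepsilon$ under the refined scheme.
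\end{obs}

\noindent Proof: There are six steps. The first three define the refinement and do not depend on the individual source $P$.

Step 1: Ingredients. We need a hash function, headers, a coupling for each cell, and starting points.

\emph{The hash function.} For each transition graph choose, by (S2), an occurring word whose output law is not a point mass. By Observation \ref{obs:rare}(a), there is $c_2>0$ such that a given window of $\ell$ positions has the following two properties, except with exponentially small probability. All words that occupy a position in it have length at most $\ell$. The law of the old output on the window, given $x$, has no atom larger than $e^{-c_2\ell}$. Call such a window \emph{rich}.

The output law on a rich window is determined by a path of length at most $3\ell$ and an offset, so there are only $e^{O(\ell)}$ such laws. Put $N=\lfloor e^{c_2\ell/4}\rfloor$ and choose $G:B^\ell\to[N]^2$ uniformly at random. Fix one of these laws and one subset of $[N]^2$. By Hoeffding's inequality, the image of the law under $G$ exceeds the uniform law on that subset by more than $1/\ell$ with probability at most $\exp(-2e^{c_2\ell}/\ell^2)$. For large $\ell$,
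\[
e^{O(\ell)}\,2^{N^2}\exp\left(-2e^{c_2\ell}/\ell^2\right)<1.
\]
We can therefore fix a $G$ that sends every such law to within $1/\ell$ of uniform in total variation. Choose $\eta$ with $2\eta D<c_2/4$.

\emph{Headers.} For a position $m$, let $u$ be the first cut at or after $m+4\ell$, and $v$ the first cut at or after $m+(D-2)\ell$. Suppose that $u<m+5\ell$ and $v<m+(D-1)\ell$. Then the \emph{header} $\Sigma_m$ is the pair $(u-m,C)$, where $C$ is the cell of the $(m+(D-2)\ell-u)$-stretch $x_{[u,v]}$. It determines $u-m$ and $v-m$, and $\ell<v-u<D\ell$. In all other cases put $\Sigma_m=\bot$.

The number $M$ of possible headers is bounded by a polynomial in $\ell$. Fix an order on them, and let $Q_\pi$ be the quantile function of a law $\pi$ on headers. If $U$ is uniform on $(0,1]$, then $Q_\pi(U)$ has law $\pi$. Comparing the $M$ cumulative probabilities of two laws gives
\begin{equation} \label{eq:quantile}
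\Pr\bigl(Q_\pi(U)\ne Q_{\pi'}(\lceil NU\rceil/N)\bigr)\le M\bigl(\|\pi-\pi'\|_{TV}+1/N\bigr).
\end{equation}

\emph{Couplings.} For each cell $C$ of length $L$ that appears in a header, apply Observation \ref{obs:seed} with the roles of input and output exchanged. Thus $Y$ is uniform on $C$, $X$ is its output under the old scheme, $d=0$, and
\[
\mathcal Y_0=C,\quad\alpha=e^{-(h-\eta)L},\quad\mathcal X_0=\{y:q^L(y)\le\alpha\}.
\]
We obtain laws $\rho_C(y,z)$ on $C$, for $y\in B^L$ and $z\in[N]$. Let $\delta_C(y,z)$ be a most likely value under $\rho_C(y,z)$. If $C$ is regular, $y$ has law $q^L$, and $z$ is uniform and independent of $y$, then $\rho_C(y,z)$ fails to be a point mass with probability at most $o(1)+(1+e^{2\eta D\ell})/N=o(1)$.

\emph{Starts.} Fix a letter $b\in B$. In an output $y_{(0,n]}$, the first \emph{start} is the first position carrying $b$. After a start $m$, the next one is the first position at or after $m+D\ell$ carrying $b$. Whether $m$ is a start depends only on $y_{(0,m]}$.

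Step 2: A sampler. Fix a new class $T$ of length $n$, and let $\Un_T$ be the uniform law on $T$. We generate a pair $(x_{[0,n]},y_{(0,n]})$ from left to right. Suppose that both have been generated up to a cut $j<n$, beginning with $j=0$. The \emph{history} is everything drawn so far.

If no start $m$ satisfies $j-\ell<m\le j$ and $m+D\ell\le n$, make a \emph{plain move}: draw the next word $w$ from $\Un_T$ conditional on $x_{[0,j]}$, and then draw its output from $\kappa_w$. Otherwise $m$ is unique, and we play the following \emph{round}, which ends at the cut $v$ associated with $m$.
\begin{enumerate}
\item Draw words from $\Un_T$, conditional on $x_{[0,j]}$, up to the first cut $j'\ge m+2\ell$. Then draw their outputs from the old scheme.
\item Compute the hash $G(y_{(m+\ell,m+2\ell]})$. Conditional on the history at $j$ and on the words just drawn, but not on their outputs, couple the hash maximally with a uniform element $(Z_1,Z_2)$ of $[N]^2$. Draw $U$ uniformly from the real interval $((Z_1-1)/N,Z_1/N]$.
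\item Let $\pi$ be the law of $\Sigma_m$ under $\Un_T$ conditional on $x_{[0,j']}$. Set $\sigma=Q_\pi(U)$.
\item Draw further words from $\Un_T$, conditional on $x_{[0,j']}$ and $\Sigma_m=\sigma$. Stop at $v$ if $\sigma=\bot$, and at $u$ otherwise. Then draw their outputs from the old scheme.
\item If $\sigma=(u-m,C)$, draw $y_{(u,v]}$ afresh from $q^{v-u}$. Then draw $x_{[u,v]}$ from $\rho_C(y_{(u,v]},Z_2)$.
\end{enumerate}
Since $n\ge m+D\ell$ is a cut, we have $j<j'\le u\le v\le n$, and the round is well defined.

Step 3: Exactness. We first claim that $x$ has law $\Un_T$. By backward induction on $j$, it suffices to show that, given the history, the piece of $x$ added by the next move or round has the law that $\Un_T(\,\cdot\mid x_{[0,j]})$ assigns to it. This is clear for a plain move.

In a round, $(U,Z_2)$ is uniform on $(0,1]\times[N]$, independently of the history and of the words in item 1. Hence $\sigma$ has law $\pi$, the words in item 4 have the correct law, and $Z_2$ remains uniform given the history, $\sigma$ and all these words. By Observation \ref{obs:seed}, the stretch in item 5 is then uniform on $C$. This is also its law under $\Un_T$ given $x_{[0,u]}$ and $\Sigma_m=\sigma$. Indeed, since $v-u<t$, replacing the stretch by another member of $C$ preserves both membership in $T$ and the header. The claim follows.

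Next we claim that $y$ has law $q^n$. It is generated in pieces, by plain moves and by items 1, 4 and 5. Each piece is i.i.d.\ with law $q$, given the earlier pieces and its own length. For item 5 this holds by definition. For the other pieces, note that membership in $T$, the cuts and the headers depend only on the sequence of types of the words. So, given all earlier draws and the types of the words in the piece, these words are independent and uniform in their classes, and the old (S1) applies. The probability of any particular output $y^\circ$ is therefore $q^n(y^\circ)$ times a sum, over all sequences of piece lengths, of products of successive conditional probabilities of those lengths. That sum is one.

For $W\in T$, let $\kappa'_W$ be the law of $y$ given $x=W$. The two claims give (S1). The support condition holds in item 5 by Observation \ref{obs:seed}, and elsewhere by construction. The last word $w$ of $W$ is too long to be drawn in item 5. Its output is thus drawn from $\kappa_w$ after all of $x$ is known, which gives (S2). So $\kappa'$ is a refinement.

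Step 4: The class says little about the near future. Fix $P\in K$. Under $\E^0$, we may generate a new word and its output by first drawing its class $T$ and then running the sampler. Call a cut $j<n$ \emph{revealing} if the following two laws of the next $D\ell$ words are more than $1/N$ apart in total variation: their law given $x_{[0,j]}$ and $T$, and their law given $x_{[0,j]}$ alone. Here the list $w^1,w^2,\dots$ of the words of $W$ is padded with blanks after its end. The first law is the one given by $\Un_T$, and the second is the one given by the chain $P$ started from $x_j$.

Let $\mathcal F_i$ be generated by $x_0,w^1,\dots,w^i$. By Pinsker's inequality and the chain rule for mutual information,
\begin{align*}
\frac{2}{N^2}\,\E^0[\text{number of revealing cuts}]
&\le\sum_{i\ge0}I\bigl(T;w^{i+1},\dots,w^{i+D\ell}\mid\mathcal F_i\bigr)\\
&\le D\ell\sum_{i\ge0}I\bigl(T;w^{i+1}\mid\mathcal F_i\bigr)\le D\ell\,H(T).
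\end{align*}
Give each class of length $n$ the mass $s^{-1}(n+1)^{-s^2-2}$. These masses sum to less than one, so the inequalities of Gibbs and Jensen yield
\[
H(T)\le\log s+(s^2+2)\log\bigl(1+\E^0|W|\bigr).
\]
Since $\E^0|W|>t$, formula \eqref{eq:kac} shows that the density of revealing cuts tends to zero as $t\to\infty$, for fixed $\ell$ and uniformly in $P$.

Let $\pi_P$ be the law of $\Sigma_0$ under the stationary chain $P$. Consider a round in which $j'<m+3\ell$ and $j'$ is not revealing. The header $\Sigma_m$ is determined by the next $D\ell$ entries of the padded list. This holds even if the new word ends among them, because its last word is longer than $t$. The header is also a function of $x_{[m+4\ell-R,\,m+D\ell]}$, and this interval begins more than $\ell-R$ steps after $j'$. By the uniform mixing estimate (M1) of Appendix \ref{app:estimates}, the law $\pi$ in item 3 satisfies, for large $\ell$,
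\begin{equation} \label{eq:close}
\|\pi-\pi_P\|_{TV}\le1/N+c^{-1}e^{-c\ell},
\end{equation}
where $c>0$ does not depend on $P$, $\ell$ or $t$.

Step 5: The decoder. Call a block of $D\ell$ consecutive output letters different from $b$ a \emph{run}. The first $b$ after a run is a start, wherever before the run the recursion for starts was begun. Under $\nu$ there are almost surely runs arbitrarily far to the left. The recursion therefore defines a stationary set of \emph{global starts}, which depends on $y$ alone. The gap after a global start is $D\ell$ plus a geometric waiting time with mean $\beta=(1-q(b))/q(b)$. So global starts have density $1/(D\ell+\beta)$.

At each global start $m$, the decoder computes
\[
(G_1,G_2)=G(y_{(m+\ell,m+2\ell]})\quad\text{and}\quad\hat\sigma=Q_{\pi_P}(G_1/N).
\]
If $\hat\sigma\ne\bot$, it reads off $u$, $v$ and $C$, and uses $\delta_C(y_{(u,v]},G_2)$ to guess the input on $(m+5\ell,m+(D-2)\ell]$. All other guesses are a fixed state. By Observation \ref{obs:exact}, $y$ has law $\nu$. So for $\ell\ge\beta$, the origin lies outside all these intervals with probability at most
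\[
1-\frac{(D-7)\ell}{D\ell+\beta}\le\frac8D.
\]

Step 6: The error. We set aside three kinds of global starts $m$.

First, $m$ may fail to be a start of the new word that occupies it, or $m+D\ell$ may lie beyond the end of that new word. For any integer $n_0\ge1$, this requires a new cut in $[m-n_0,m+D\ell]$ or the absence of a run in $[m-n_0,m)$. The first event has probability at most $(n_0+D\ell+1)/t$, and the probability of the second tends to zero as $n_0\to\infty$. The density of these starts therefore tends to zero as $t\to\infty$, uniformly in $P$.

Second, the input may be bad near $m$: a word longer than $\ell$ occupies a position in $[m,m+D\ell]$, or the window $(m+\ell,m+2\ell]$ is not rich, or the header names an irregular cell. By Observation \ref{obs:rare}, the density of \emph{all} positions with this property is exponentially small in $\ell$.

At any other global start, the first cut $j\ge m$ satisfies $j<m+\ell$. A round for an earlier start $m'$ ends at the first cut at or after $m'+(D-2)\ell<m$, and hence at or before $j$. So the sampler stops at $j$ and plays the round for $m$. In this round $j'<m+3\ell$ and $\sigma\ne\bot$.

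Third, this cut $j'$ may be revealing. Different starts give different cuts $j'$. By Step 4, the density of these starts tends to zero as $t\to\infty$, uniformly in $P$.

At the remaining global starts, the guess is correct unless one of the following happens in the round.
\begin{itemize}
\item The window is rich, but $(Z_1,Z_2)\ne(G_1,G_2)$. Richness is determined by the words in item 1, so this has probability at most $1/\ell$.
\item The cut $j'$ satisfies $j'<m+3\ell$ and is not revealing, but $\sigma\ne Q_{\pi_P}(Z_1/N)$. By \eqref{eq:quantile} and \eqref{eq:close}, this has probability at most $M(2/N+c^{-1}e^{-c\ell})=o(1)$.
\item The header $\sigma$ names a regular cell $C$, but $x_{[u,v]}\ne\delta_C(y_{(u,v]},Z_2)$. By Step 1, this has probability $o(1)$.
\end{itemize}
Each bound holds for every round, conditional on $T$ and on the history at its beginning. Rounds have density at most $1/(D\ell)$, so the rounds with such a failure have density $o(1)/(D\ell)$.

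Each global start is responsible for fewer than $D\ell$ guesses. Hence the guess at the origin is wrong with probability at most $8/D+o(1)+\gamma(\ell,t)$, where $\gamma(\ell,t)\to0$ as $t\to\infty$ for fixed $\ell$, uniformly in $P\in K$. Taking $D$, then $\ell$, then $t$ large makes this less than $\varepsilon/2$. Finally, choose $a>D\ell$ so that $[-a,-D\ell)$ contains a run with $\nu$-probability at least $1-\varepsilon/2$. On that event the guess at the origin is a function of $y_{[-a,a]}$. Let $g_P$ be this function, extended arbitrarily. \hfill{$\square$}

\section{Main findings} \label{sec:results}

Alternating the two refinements gives the universal code.

\begin{res} \label{res:main}
Let $A$ be a finite alphabet, let $r\ge1$, and let $q$ be a finite probability vector with entropy $h>0$. There is a single finitary map $\varphi$ that is an isomorphism from $\mu$ to $q^{\Z}$ for every stationary mixing Markov chain $\mu$ with values in $A$, order at most $r$, and entropy $h$. In particular, $\varphi$ is an isomorphism from $B(p)$ to $B(q)$ for every probability vector $p$ on $A$ with entropy $h$.
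\end{res}

\noindent Proof: Discard the letters to which $q$ gives mass zero. By Section \ref{sec:design}, it suffices to treat $\cP$. Begin with the initial scheme. At stage $k=1,2,\dots$, first apply Observation \ref{obs:decode} with $K_k$ and $\varepsilon=2^{-k}$. This gives a radius $a_k$ and functions $g_{k,P}$. Then apply Observation \ref{obs:settle} with $K_k$, radius $a_k$ and $\varepsilon=2^{-k}/(2a_k+1)$. Let $\lambda^k_P$ be the joint law under the resulting scheme.

Let $\Omega$ be the set of $x$ for which every position is settled at some stage, and let $\varphi(x)_i$ be the letter at which position $i$ is settled. This letter does not depend on the stage, because each scheme refines its predecessor. The fact that a position is settled at a given letter is witnessed by a finite window of $x$. So $\Omega$ is a shift-invariant Borel set and $\varphi$ is finitary.

Fix $P\in\cP$. Then $P\in K_k$ for all large $k$, so $P(\Omega)=1$. Under $\lambda^k_P$, the sequence $y$ has law $\nu$, and it differs from $\varphi(x)$ at any given position with probability at most $2^{-k}/(2a_k+1)$. Letting $k\to\infty$ shows that $\varphi(x)$ has law $\nu$.

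Under $\lambda^k_P$, the guess $g_{k,P}(y_{[-a_k,a_k]})$ is wrong with probability at most $2\cdot2^{-k}$, and $y$ agrees with $\varphi(x)$ on $[-a_k,a_k]$ except with probability $2^{-k}$. Hence
\[
P\Bigl(g_{k,P}\bigl(\varphi(x)_{[-a_k,a_k]}\bigr)\ne x_0\Bigr)\le3\cdot2^{-k}.
\]
By the Borel--Cantelli lemma, these guesses almost surely equal $x_0$ for all large $k$. By stationarity the same holds at every position. Their limits define a measurable $\psi_P$ with $\psi_P(\varphi(x))=x$ almost surely. \hfill{$\square$}

\medskip

The decoder's guesses are eventually correct, but we have not provided a way to know when they have become correct. In general there is none.

\begin{res} \label{res:inverse}
(a) Let a finitary map $\varphi$ be a homomorphism to $\nu$ from two stationary laws $\mu\ne\mu'$, and let the topological support of $\mu'$ be contained in that of $\mu$. Then $\varphi$ has no finitary inverse for $\mu$.

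(b) Let $p\ne p'$ be probability vectors on $A$ with entropy $h$. A finitary map that is an isomorphism with finitary inverse onto $B(q)$ from both $B(p)$ and $B(p')$ exists if and only if neither of the supports of $p$ and $p'$ contains the other.
\end{res}

\noindent Proof: For (a), suppose that $\psi$ is a finitary inverse for $\mu$, with domain $\Omega'$. The map $\psi\circ\varphi$ is continuous on $\Omega''=\varphi^{-1}(\Omega')$, and this set has full measure under both $\mu$ and $\mu'$. The fixed points of $\psi\circ\varphi$ have full $\mu$-measure, so their closure contains the support of $\mu$. By continuity, every point of $\Omega''$ in that support is fixed. Thus $\psi(\varphi(x))=x$ also for $\mu'$-almost every $x$. Both $\mu$ and $\mu'$ are then the image of $\nu$ under $\psi$, a contradiction.

Part (a) gives the necessity in (b). For sufficiency, recall that finite-alphabet Bernoulli shifts of equal entropy are related by a finitary isomorphism with finitary inverse \citep{ks79a}. Take one for each source, and restrict it to the sequences whose set of letters is exactly the support of that source. Every sequence in either domain contains a letter that never appears in the other domain. The union of the two maps is therefore finitary. \hfill{$\square$}

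\section{Discussion} \label{sec:disc}

\paragraph{Interpretation} The output has the same law under every source, so it cannot reveal which source was used. Result \ref{res:main} says that nothing else need be lost. The decoder uses its knowledge of the source at exactly one point, through the header laws $\pi_P$.

\paragraph{Memory} The map depends on the bound $r$ on the order. When $h<\log|A|$ this is unavoidable, even if one asks only for a homomorphism. A chain with long memory can make one block much too frequent at a small cost in entropy. Appendix \ref{app:order} gives the argument.

\paragraph{Other targets and index sets} Mixing finite-state Markov chains of equal entropy are finitarily isomorphic \citep{ks79b}. By composition, the target in Result \ref{res:main} can be any such chain of entropy $h$. For i.i.d.\ sources, the result also extends from $\Z$ to every countable group with an element $g$ of infinite order, including $\Z^d$. One applies $\varphi$ along each left coset of the subgroup generated by $g$.

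\paragraph{Coding length} We prove no upper bound on the number of input letters read per output letter. The exponential tails that are available with an entropy gap cannot persist here. \citet{hp11} show that if $p$ and $q$ have equal entropy, but $-\log p$ and $-\log q$ have different variances under their respective laws, then the coding length of any finitary homomorphism from $B(p)$ to $B(q)$ has an infinite moment of order $1/2$.

\section{Related Literature} \label{sec:lit}

The closest paper is \citet{hhpr07}. Their universal homomorphism has exponential tails, and they indicate an extension to Markov chains with strictly positive transition matrices. It needs an entropy gap, and so it cannot be invertible. Result \ref{res:main} gives up the tail bound, but it works at equal entropy, is invertible, and allows all supports at once.

Successive refinement of couplings on blocks between ever rarer markers is the method of \citet{ks77,ks79a}. The vertex argument in Observation \ref{obs:seed} is a linear-programming form of their marriage lemma, and improving the two directions alternately goes back to them and to \citet{ornstein70}. Recent developments include finitary isomorphisms over general groups \citep{seward18}, entropy-efficient codings \citep{ms22}, a new proof for Markov chains \citep{spinka25}, and moment conditions on the coding length \citep{gabor25}. These works concern codes designed for a known source. Result \ref{res:inverse} shows that a universal code cannot treat the two directions symmetrically, as the marker method does. Observation \ref{obs:decode} supplies the replacement for the backward half.

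The seeds in Observation \ref{obs:settle} are the fair bits of \citet{vn51}, applied to loops of a Markov chain. The use of classes of equally likely strings, on which (S1) rests, goes back to \citet{elias72}. See also \citet{blum86}, \citet{peres92} and \citet{sw14} on extracting fair bits from unknown independent and Markov sources. That literature seeks a high output rate, and does not ask for a stationary code from which the input can be recovered. The choice of a random hash function for a small family of laws is a standard argument, used for example by \citet{tv00}. The combination of the chain rule with Pinsker's inequality is also standard.

\section{Conclusion} \label{sec:concl}

Entropy decides whether two Bernoulli shifts, or two mixing Markov chains, are isomorphic. We have shown that, for a fixed alphabet and bounded order, the entropy is also all that a finitary encoder needs to know in order to carry out the isomorphism. The cost of not knowing the source falls on the decoder, who recovers the input almost surely but in general cannot do so by a finitary rule.

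\appendix

\section{Uniform estimates for Markov chains} \label{app:estimates}

Let $P\in K=K_k$. An irreducible aperiodic matrix with at most $s$ states has a strictly positive $s^2$-th power. So all entries of $P^{s^2}$ on the state set of $P$ are at least $k^{-s^2}$. This is a Doeblin condition with constants that depend only on $K$, and the chain of blocks of any fixed length inherits such a condition. It has two standard consequences, both uniform in $P\in K$ and in the initial state.
\begin{itemize}
\item[(M1)] The total variation distance between the law of the state after $n$ steps and the stationary law is exponentially small in $n$.
\item[(M2)] For a fixed finite path and a fixed $\theta>0$, the probability that the frequency of the path in $n$ steps differs from its stationary probability by more than $\theta$ is exponentially small in $n$.
\end{itemize}
The first is Doeblin's theorem. The second follows from the first and the Hoeffding inequality of \citet{go02} for chains with a Doeblin condition. Note also that a path of length $L$ has stationary probability either zero or at least $k^{-s^2-L}$.

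\medskip

\noindent Proof of Observation \ref{obs:rare}: For (a), fix a transition graph under which the string occurs. Since cuts are determined locally, some finite path in this graph forces a copy of the string. Its stationary probability is bounded below uniformly over the chains in $K$ with this graph. By (M2), the number of its appearances is at least a constant times $\ell$, except with exponentially small probability. A fixed fraction of these appearances can be chosen disjoint. There are finitely many graphs, so the constants can be taken common to all of them. For the last sentence of (a), use one occurring word for each graph.

For (b), apply (M2) to single transitions. Their log-probabilities are bounded by $\log k$ in absolute value and have stationary mean $-h$. So, except with probability exponentially small in $n$, the weight of the first $L$ steps after the cut lies between $e^{-(h+\eta/2)L}$ and $e^{-(h-\eta/2)L}$ for all $L\ge n$. The members of a cell are disjoint events of equal weight. A cell whose weight lies in this range therefore has at most $e^{(h+\eta)L}$ members. The cells with weight in this range and fewer than $e^{(h-\eta)L}$ members have total probability at most
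\[
\sum_{L\ge n}s(L+1)^{s^2}e^{-\eta L/2},
\]
which is exponentially small in $n$. \hfill{$\square$}

\section{Chains of unbounded order} \label{app:order}

\begin{obs} \label{obs:order}
If $0<h<\log|A|$, then no finitary map is a homomorphism to $\nu$ from all mixing Markov chains on $A$ of finite order and entropy $h$.
\end{obs}

\noindent Proof: Suppose that $\varphi$, with domain $\Omega$, is such a map. Under one fixed source of entropy $h$, choose $R$ so that, with probability at least $1/2$, the block $x_{[-R,R]}$ determines $\varphi(x)_0$ on $\Omega$. By averaging, for each $n$ there is a block $w$ of $L=n+2R$ letters that determines at least $n/2$ output letters. Every source $\mu$ served by $\varphi$ must then satisfy
\[
\mu[w]\le\Bigl(\max_bq(b)\Bigr)^{n/2}.
\]

Mix the uniform law on the shifts of the periodic sequence $\cdots www\cdots$, with weight $\theta$, and the uniform i.i.d.\ law, with weight $1-\theta$. Let $\mu_\theta$ be the stationary Markov chain of order $L$ with the same $(L+1)$-letter marginal as this mixture. Its entropy is the conditional entropy of one letter given the preceding $L$. This is continuous in $\theta$, is at least $(1-\theta)\log|A|$ by concavity, and vanishes at $\theta=1$.

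Put $\theta_0=1-h/\log|A|>0$. For some $\theta\in[\theta_0,1)$, the chain $\mu_\theta$ has entropy exactly $h$. All its transition probabilities are positive, so it is mixing. But $\mu_\theta[w]\ge\theta_0/(n+2R)$, which contradicts the bound above for large $n$. \hfill{$\square$}

\end{document}
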